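\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{On the critical line and the zeros of Witten zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Witten zeta functions away from the real axis. In rank two, we prove an asymptotic formula for the mean square on the line $\Re(s)=1/h$, where $h$ is the Coxeter number, and deduce that almost all complex zeros lie arbitrarily close to this line. In every rank, we prove a Riemann--von Mangoldt formula and show that the zeros have average real part $1/h$. We also show that $\mathfrak{sl}_2$ is the only simple Lie algebra whose zeta function has no zeros in its half-plane of convergence.
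\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be an irreducible root system of rank $r$, with Coxeter number $h$ and $N=rh/2$ positive roots. Summing $(\dim\rho)^{-s}$ over the finite-dimensional irreducible representations of the corresponding simple Lie algebra gives the \emph{Witten zeta function} $\zeta_\Phi(s)$ \cite{Wit,Zag}. By Weyl's dimension formula,
$$\zeta_\Phi(s)=K_\Phi^s\,\xi_\Phi(s),\qquad \xi_\Phi(s):=\sum_{m\in\N^r}P(m)^{-s},\qquad P(x):=\prod_{\alpha\in\Phi^+}(x_1\varpi_1+\dots+x_r\varpi_r,\alpha^\vee),$$
where $\N=\{1,2,\dots\}$, the $\varpi_i$ are the fundamental weights and $K_\Phi=P(1,\dots,1)$. The abscissa of convergence is $2/h$ \cite{LL}. For $A_1$ we get the Riemann zeta function. For $A_2$, $B_2$ and $G_2$, the polynomial $P(m,n)$ is respectively
$$mn(m+n),\qquad mn(m+n)(m+2n),\qquad mn(m+n)(m+2n)(m+3n)(2m+3n).$$

Much is now known about these functions on the real axis. Romik \cite{Rom} treated $A_2$, and Au \cite{Au1} studied poles, residues and special values in ranks two and three. In arbitrary rank, Au \cite{Au2} found trivial zeros at the negative even integers, Matuzas \cite{Mat} evaluated the residue at $2/h$, and Au and Onodera \cite{AO} evaluated $\zeta_\Phi(0)$ and $\zeta_\Phi'(0)$.

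This article concerns the rest of the complex plane. For the Riemann zeta function, the classical questions there are how large it is on the critical line, how many zeros it has, and where they lie. We know of no earlier answer to these questions for any $\Phi$ of rank at least two.\footnote{Nakamura and Pa\'nkowski \cite{NP} found complex zeros of the multi-variable generalizations of $\xi_\Phi$.} We shall see that the role of the critical line is played by $\Re(s)=1/h$. Table \ref{tab} collects our results in rank two.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|c|}
\hline
$\xi_\Phi(s)$ & $A_2$ & $B_2$ & $G_2$\\ \hline
Critical line & $\Re(s)=\frac13$ & $\Re(s)=\frac14$ & $\Re(s)=\frac16$\\ \hline
Mean square constant $C_\Phi$ & $\frac{\sqrt3\,\Gamma(1/3)^3}{\pi}$ & $\frac{\Gamma(1/4)^2}{2\sqrt{2\pi}}$ & $\frac{\Gamma(1/3)^3}{2^{5/3}\sqrt3\,\pi}$\\ \hline
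Zeros up to height $T$ & $\sim\frac{3}{2\pi}T\log T$ & $\sim\frac{2}{\pi}T\log T$ & $\sim\frac{3}{\pi}T\log T$\\ \hline
Those at distance $>\delta$ from the line & \multicolumn{3}{c|}{$\asymp T$, for fixed $0<\delta\le 1/h$}\\ \hline
\end{tabular}
\medskip
\caption{\small Rank 2 Witten zeta functions off the real axis.}\label{tab}
\end{table}

\subsection{Mean square on the critical line}
Our main result is the analogue of the Hardy--Littlewood formula $\int_0^T|\zeta(\frac12+it)|^2dt\sim T\log T$.

\begin{theorem}\label{T:mean}
For $\Phi\in\{A_2,B_2,G_2\}$ and $T\ge2$,
$$\int_0^T\Big|\xi_\Phi\Big(\frac1h+it\Big)\Big|^2dt=C_\Phi\,T\log T+O(T),\qquad C_\Phi:=\epsilon_\Phi\int_0^\infty P(1,y)^{-2/h}\,dy,$$
where $\epsilon_{A_2}=2$ and $\epsilon_{B_2}=\epsilon_{G_2}=1$.
\end{theorem}

The integral in $C_\Phi$ is $h$ times the residue at $s=2/h$. The values in Table \ref{tab} therefore follow from \cite[Section 3]{Au1}.

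\subsection{The number of zeros}
We shall find $\sigma_0<0$ such that every strip $\sigma_1\le\Re(s)\le\sigma_0$ contains only finitely many zeros of $\xi_\Phi$. Let $\mathcal Z(T)$ be the multiset of zeros $\varrho$ with $\Re\varrho>\sigma_0$ and $0<\Im\varrho\le T$. Another choice of $\sigma_0$ changes it by $O(1)$ elements.

\begin{theorem}\label{T:count}
Let $\Phi$ be any irreducible root system, and let $B_\Phi$ be the maximum of $P(x)/K_\Phi$ on the simplex $x_i\geq 0$, $\sum x_i=N$. Then
$$\#\mathcal Z(T)=\frac{NT}{2\pi}\log\frac{T}{2\pi e}+\frac{T}{2\pi}\log B_\Phi+O(\log T),\qquad \sum_{\varrho\in\mathcal Z(T)}\Big(\Re\varrho-\frac1h\Big)=O(T).$$
\end{theorem}

\subsection{The position of the zeros}
Theorem \ref{T:count} shows that the average real part of the zeros tends to $1/h$. In rank two almost every zero is close to this line, as in the theorem of Bohr and Landau for $\zeta(s)$ \cite[Chapter IX]{Tit}.

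\begin{theorem}\label{T:cluster}
For $\Phi\in\{A_2,B_2,G_2\}$, as $T\to\infty$,
$$\sum_{\varrho\in\mathcal Z(T)}\Big|\Re\varrho-\frac1h\Big|\le\frac{T}{2\pi}\log\log T+O(T).$$
For fixed $0<\delta\le1/h$, the number of $\varrho\in\mathcal Z(T)$ with $|\Re\varrho-1/h|>\delta$ is $\asymp T$.
\end{theorem}

Thus the average distance from a zero to the line is $O(\log\log T/\log T)$. The Riemann hypothesis itself fails for every irreducible $\Phi\ne A_1$, in the strong sense that Davenport and Heilbronn \cite{DH} found for Hurwitz and Epstein zeta functions.

\begin{theorem}\label{T:DH}
Let $\Phi$ be irreducible of rank at least two and let $\delta>0$. For large $T$, there are $\gg T$ zeros $\varrho\in\mathcal Z(T)$ with $2/h<\Re\varrho<2/h+\delta$.
\end{theorem}

We do not prove analogues of Theorems \ref{T:mean} and \ref{T:cluster} in rank three or more, but we expect the following.

\begin{conjecture}
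For every irreducible $\Phi$ and $\delta>0$, only $o(T\log T)$ elements of $\mathcal Z(T)$ satisfy $|\Re\varrho-1/h|>\delta$.
\end{conjecture}

\subsection{Method}
In rank two, Poisson summation writes $\xi_\Phi(1/h+it)$ as a sum of two Dirichlet polynomials, one built from $P$ and one from a dual function $P^*$. Theorem \ref{T:mean} then depends on counting pairs $m,m'\in\N^2$ of size $L$ with
\begin{equation}\label{near}
|P(m)/P(m')-1|\le\eta L^{-2},
\end{equation}
and likewise for $P^*$. This is a question about rational points near a curved surface. Away from the walls of the Weyl chamber, a theorem of Huang \cite{Hu}, extending work of Robert and Sargos \cite{RS}, gives the bound $L^2\exp(C\sqrt{\log L})$ when $\eta=1$. Smith \cite{Sm} has proved lower bounds at this scale. The main term of Theorem \ref{T:mean} comes from about $L^2$ trivial pairs, so we must remove Huang's extra factor and then save a power of $\eta$ on the other pairs. We must also do so uniformly near the walls, where the surface degenerates.

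For this we adapt to a curved surface the height functions and the analysis of rational planes that Eskin, Margulis and Mozes \cite{EMM1,EMM2} developed for quadratic forms. The saving in $\eta$ comes from auxiliary quadrics, in the spirit of \cite{BP}, and a covering argument modelled on \cite{DM}. The passage from mean values to zeros follows Littlewood and Levinson \cite{Lev}. Theorem \ref{T:DH} combines Bohr's method of twisting with the structure theorem of Frantzikinakis and Host \cite{FH}.

Sections 2 to 4 apply in every rank. Section 2 introduces the dual series, Section 3 counts zeros, and Section 4 proves Theorem \ref{T:DH}. The remaining sections concern rank two. Sections 5 and 6 bound the number of solutions of \eqref{near}, Section 7 proves Theorem \ref{T:mean}, and Section 8 proves Theorem \ref{T:cluster}.

\section{The dual series of $\xi_\Phi(s)$}

We write $s=\sigma+it$ and $\xi=\xi_\Phi$. The letters $c$ and $C$ denote positive constants that may change from line to line. We use two known facts.
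\begin{itemize}
\item The function $\xi$ is meromorphic on $\mathbb C$, its poles are real, and away from them it has polynomial growth in vertical strips (\cite[Theorems 2 and 3]{Ess}; see also \cite[Section 11]{Au1}).
\item The volume $V$ of $\{x\in\R_{>0}^r:P(x)\le1\}$ is finite \cite{Mat}.
\end{itemize}

The polynomial $P$ is a product of $N$ pairwise non-proportional linear forms with non-negative integer coefficients, among them $x_1,\dots,x_r$. Hence on $\R^r_{>0}$, with $\mathcal H:=-\nabla^2\log P$,
\begin{equation}\label{hess}
1\le x_i\,\partial_i\log P(x)\le N,\qquad y^{\mathsf T}\mathcal H(x)y\asymp\sum_i y_i^2/x_i^2.
\end{equation}
For $\mu\in\R^r_{>0}$, the function $\log P(x)-\mu\cdot x$ has a unique maximum point $x_\mu$. It satisfies $\nabla\log P(x_\mu)=\mu$ and $\mu\cdot x_\mu=N$. Define
$$P^*(\mu):=P(x_\mu)^{-1},\qquad A(\mu):=\det\mathcal H(x_\mu)^{-1/2}\asymp(\mu_1\cdots\mu_r)^{-1}.$$
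Then $P^*$ is real analytic and homogeneous of degree $N$, with $\nabla\log P^*(\mu)=x_\mu$. So $P^*$ also satisfies \eqref{hess}. On $\N^r$ we have $P^*(\mu)\gg\mu_1\cdots\mu_r$, and therefore
$$\xi^*(s):=\sum_{\mu\in\N^r}A(\mu)P^*(\mu)^s$$
converges absolutely for $\sigma<0$. For $t>0$ put
$$\mathcal X(s):=(t/2\pi)^{r/2-Ns}e^{iNt+i\pi r/4}.$$

Fix a smooth $W\ge0$ supported in $[\frac12,2]$ with $\sum_{j\ge0}W(x/2^j)=1$ for $x\ge1$. For $M\in\{1,2,4,\dots\}^r$ set
$$W_M(x):=\prod_iW(x_i/M_i),\qquad S_M(s):=\sum_{m\in\N^r}W_M(m)P(m)^{-s}.$$

\begin{lemma}\label{L:dual}
Let $\sigma$ lie in a compact set, let $2\le T\le t\le2T$, and let $\mathcal M$ be the set of $M$ with $\max M_i\le C_0T$, where $C_0$ is a large constant. Then
\begin{equation}\label{trunc}
\xi(s)=\sum_{M\in\mathcal M}S_M(s)+O(1/t),
\end{equation}
and for $M\in\mathcal M$,
\begin{equation}\label{poisson}
S_M(s)=\mathcal X(s)\sum_{\mu\in\N^r}W_M\Big(\frac{tx_\mu}{2\pi}\Big)A(\mu)P^*(\mu)^s+O\big(P(M)^{-\sigma}t^{r/2-1}\big).
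\end{equation}
\end{lemma}

\begin{proof}
Put $P_M(x):=P(M_1x_1,\dots,M_rx_r)/P(M)$. On $[\frac14,4]^r$, every derivative of $\log P_M$ is bounded and its Hessian is negative definite, uniformly in $M$.

Let $X=t^B$ with $B$ large. Write $\sum_mP(m)^{-s}e^{-P(m)/X}$ as $\frac1{2\pi i}\int\Gamma(z)\xi(s+z)X^z\,dz$, and move the contour to a line $\Re z\in[-\frac12,-\frac14]$ that stays away from the poles. The poles of $\xi(s+z)$ have $\Im z=-t$, so their contribution is exponentially small. Hence the sum is $\xi(s)+O(1/t)$.

Now insert the weights $W_M$. For $M\in\mathcal M$, the exponential factor can be removed at a total cost $O(1/t)$. If $M_i>C_0T$, apply Poisson summation in $m_i$. The phase $2\pi\mu_iM_ix_i-t\log P_M(x)$ has $x_i$-derivative of size $\gg t+|\mu_i|M_i$ for every $\mu_i\in\Z$, by \eqref{hess}, and its higher derivatives are $O(t)$. Integration by parts saves any power of $t$, while the factor $e^{-P/X}$ makes the sum over $M$ converge, with size $X^{O(1)}$. This proves \eqref{trunc}.

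Poisson summation in all variables gives
$$S_M(s)=P(M)^{-s}M_1\cdots M_r\sum_{\mu\in\Z^r}\int\prod_iW(x_i)\,P_M(x)^{-\sigma}e^{it(\nu\cdot x-\log P_M(x))}dx,\qquad\nu_i:=\frac{2\pi\mu_iM_i}t.$$
The terms with $|\nu|$ large are negligible, again by integration by parts. There remain $O(t^r/(M_1\cdots M_r))$ terms. Stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Hor} evaluates each integral with error $O(t^{-r/2-1})$. In the original variables the stationary point is $tx_\mu/2\pi$, and the main terms are those in \eqref{poisson}.
\end{proof}

\begin{proposition}\label{P:left}
As $t\to+\infty$, we have $\xi(s)=\mathcal X(s)(\xi^*(s)+o(1))$, uniformly for $\sigma$ in a compact subset of $(-\infty,0)$.
\end{proposition}

\begin{proof}
Sum \eqref{poisson} over $\mathcal M$. Since $P(M)\ll t^{N-r}M_1\cdots M_r$, the errors total $O(|\mathcal X(s)|/t)$. The weight $\sum_MW_M(tx_\mu/2\pi)$ is bounded, and it equals $1$ when all $\mu_i\le t/2\pi$.
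\end{proof}

\section{Counting zeros of $\xi_\Phi(s)$}

Write $\mathbf 1=(1,\dots,1)$. The function $P^*$ is strictly increasing in each variable. We can therefore fix $\sigma_0<0$ such that, for $\sigma\le\sigma_0$, the modulus of the term $\mu=\mathbf 1$ in $\xi^*(s)$ is at least twice the sum of the moduli of the other terms. By Proposition \ref{P:left}, in each strip $\sigma_1\le\sigma\le\sigma_0$ and for large $t$,
\begin{equation}\label{dominant}
\Big|\frac{\xi(s)}{\mathcal X(s)A(\mathbf 1)P^*(\mathbf 1)^s}-1\Big|\le\frac34.
\end{equation}
So each such strip contains finitely many zeros.

As $\sigma\to+\infty$, $\zeta_\Phi(s)$ tends to $1$ exponentially. Together with polynomial growth, this implies that $\arg\zeta_\Phi$ varies by $O(\log T)$ along a half-line $[\sigma,\infty)+iT$ free of zeros \cite[\S9.4]{Tit}. Littlewood's lemma \cite[\S9.9]{Tit} then gives, for fixed $\sigma\ge\sigma_0$,
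\begin{equation}\label{little}
2\pi\sum_{\varrho\in\mathcal Z(T)}\max(\Re\varrho-\sigma,0)=\int_1^T\log|\xi(\sigma+it)|\,dt+O(T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:count}]
The point $x_{\mathbf 1}$ maximizes $P$ on the simplex $\sum x_i=N$, so $K_\Phi P^*(\mathbf 1)=1/B_\Phi$. By \eqref{dominant}, a continuous argument of $\zeta_\Phi(\sigma_0+it)$ is
$$-Nt\log\frac t{2\pi e}-t\log B_\Phi+O(1).$$
The argument principle gives the first formula. Next, \eqref{dominant} and \eqref{little} give
$$2\pi\sum_{\varrho\in\mathcal Z(T)}(\Re\varrho-\sigma_0)=N\Big(\frac1h-\sigma_0\Big)T\log T+O(T),$$
since $r/2=N/h$. Subtracting $2\pi(1/h-\sigma_0)\#\mathcal Z(T)$ gives the second formula.
\end{proof}

\begin{example}
For $A_1$ we have $B_\Phi=1$, and we recover the classical formula. For $A_2$ the maximum is at $(\frac32,\frac32)$, so $B_\Phi=\frac{27}8$ and $\#\mathcal Z(T)=\frac{3T}{2\pi}\log\frac{3T}{4\pi e}+O(\log T)$.
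\end{example}

\section{Zeros in the half-plane of convergence}

In this section $r\ge2$, so $N\ge3$. For a completely multiplicative $\chi$ with $|\chi|=1$, put
$$\xi(s,\chi):=\sum_{m\in\N^r}\chi(P(m))P(m)^{-s}.$$
We shall find a twist of this kind that vanishes to the right of $2/h$.

Let $k$ be a piecewise continuous function on $(0,\infty)$ with $|k|=1$, equal to $1$ outside a bounded subinterval of $[1,\infty)$. Define a measure $\nu$ and a continuous function $\omega$ by
$$d\nu(t):=(k(t)-1)\frac{dt}t,\qquad\omega(u):=1+\sum_{j\ge1}\frac{\nu^{*j}([0,u])}{j!}.$$
For large $Y$, define $\chi_Y$ on primes by $\chi_Y(p):=k(\log p/\log Y)$. This is a familiar way to prescribe mean values of multiplicative functions; compare \cite{GS}.

\begin{lemma}\label{L:twist}
As $Y\to\infty$, locally uniformly for $\Re z>0$,
$$\frac1{\log Y}\,\xi\Big(\frac2h+\frac z{N\log Y},\chi_Y\Big)\longrightarrow rV\mathcal L(z),\qquad\mathcal L(z):=\int_0^\infty\omega(u)^Ne^{-zu}\,du.$$
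\end{lemma}

\begin{proof}
Fix $u>0$ and write $\chi=\chi_Y=1*g$. For $d\ll Y^u$, the value $g(d)$ is bounded, and it vanishes if $d$ has a prime factor below $Y$. Hence, for $y\asymp Y^u$, we have $\sum_{d\le y}|g(d)|=o(y)$. Mertens' theorem gives $\sum_{d\le y}g(d)/d\to\omega(u)$. It follows that, for fixed $a$ and $Q$,
\begin{equation}\label{AP}
\sum_{n\le y,\ n\equiv a\ (Q)}(\chi(n)-\omega(u))=o(Y^u)\qquad\text{uniformly for }y\ll Y^u.
\end{equation}
In particular $|\omega|\le1$.

Let $X\asymp Y^u$ be prime, identify $\{1,\dots,X\}$ with $\Z/X\Z$, and let $\|\cdot\|$ be the Gowers norm $U^{N-1}(\Z/X\Z)$. We claim that $\|\chi-\omega(u)\|\to0$. By \cite[Theorem 1.1]{FH}, for every $\varepsilon>0$ there are integers $Q,R$ with the following property. For all $X$ large in terms of $\varepsilon$ and $N$, every multiplicative function of modulus at most $1$ can be written on $\{1,\dots,X\}$ as $f_1+f_2$, where
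$$|f_1|\le1,\qquad|f_1(n+Q)-f_1(n)|\le R/X\quad(n\le X-Q),\qquad\|f_2\|\le\varepsilon.$$
Apply this to $\chi$. Let $\mathcal T$ be the average of the translations by $Qj$ for $1\le j\le\delta X$. Then
$$\chi-\omega(u)=(f_1-\mathcal Tf_1)+(f_2-\mathcal Tf_2)+(\mathcal T\chi-\omega(u)).$$
The middle term has norm at most $2\varepsilon$. Outside a set of density at most $Q\delta$, the first term is bounded by $R\delta$ and the last is $o(1)$, by \eqref{AP}. A bounded function with small $L^1$ norm has small Gowers norm. Letting $Y\to\infty$, then $\delta\to0$, then $\varepsilon\to0$ proves the claim.

For large $X$, the linear factors $\ell$ of $P$ are pairwise non-proportional modulo $X$. The generalized von Neumann inequality \cite[Theorem 2.3]{GW} then bounds the average of $\prod_\ell f_\ell(\ell(m))$ over $(\Z/X\Z)^r$ by $\min_\ell\|f_\ell\|$, whenever all $|f_\ell|\le1$. Take a fixed box $B\subset\R^r_{>0}$, choose $X$ larger than all values of the forms on $Y^uB$, and attach the conditions defining $Y^uB$ to the factors $\ell=x_i$. We can then replace every other factor $\chi(\ell(m))$ by $\omega(u)$. What remains is a product of $r$ sums of the type \eqref{AP}. So the mean of $\chi(P(m))$ over $Y^uB$ tends to $\omega(u)^N$.

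Let $\Sigma(y):=\sum_{P(m)\le y^N}\chi(P(m))$. This sum has at most $Vy^r$ terms, since $P$ is increasing in each variable. Exhausting $\{P\le1\}$ by boxes gives $Y^{-ru}\Sigma(Y^u)\to V\omega(u)^N$. Finally, at $s=2/h+z/(N\log Y)$,
$$\xi(s,\chi)=Ns\log Y\int_0^\infty Y^{-ru}\Sigma(Y^u)e^{-zu}\,du,$$
and dominated convergence applies.
\end{proof}

\begin{lemma}\label{L:zero}
For a suitable $k$, the function $\mathcal L$ has a zero with $\Re z>0$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ be small and $\vartheta\in\R$. Take $k(t)=\exp(2i\varepsilon\sin(t-\vartheta))$ on $[1,e^{1/\varepsilon}]$ and $k=1$ elsewhere. On that interval,
\begin{equation}\label{kexp}
k(t)-1=\varepsilon e^{i(t-\vartheta)}-\varepsilon e^{-i(t-\vartheta)}+O(\varepsilon^2).
\end{equation}
The total variation of $\nu$ is at most $2$, and $\nu([0,u])=O(\varepsilon)$ for all $u$. Hence $\nu^{*j}([0,u])\ll2^j\varepsilon$. So $\omega=1+O(\varepsilon)$, and $\omega$ has total variation at most $e^2$. Integrating by parts, for $\Re z>0$,
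$$z\mathcal L(z)=1+N\int_0^\infty\omega(u)^{N-1}e^{-zu}\,d\omega(u)=1+N\Big(\exp\Big(\int e^{-zt}d\nu(t)\Big)-1\Big)+O(\varepsilon).$$
Put $z=e^{-y/\varepsilon}-i$ with $0<y<1$. By \eqref{kexp}, $\int e^{-zt}d\nu=-ye^{i\vartheta}+O(\varepsilon)$. Thus $z\mathcal L(z)$ is a continuous function of $w=ye^{i\vartheta}$, and it differs from $1+N(e^{-w}-1)$ by $O(\varepsilon)$. The latter function has a simple zero at $w=\log\frac N{N-1}\in(0,1)$. Comparing winding numbers on a small circle about this point proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:DH}]
By the two lemmas and Hurwitz's theorem, some $\xi(s,\chi_Y)$ has an isolated zero in the strip $2/h<\sigma<2/h+\delta$. Choose a circle about it, inside the strip, on which $\xi(s,\chi_Y)\ne0$. By absolute convergence and the Kronecker--Weyl theorem, the set of $\tau>0$ such that $|\xi(s+i\tau)-\xi(s,\chi_Y)|<|\xi(s,\chi_Y)|$ on this circle has positive lower density. Rouch\'e's theorem gives $\gg T$ zeros.
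\end{proof}

\section{Lattices along a cone (rank 2)}

From now on $r=2$, so $N=h$. Let $F$ be either $P$ or $P^*$, and fix $C_1\ge2$. For $M,M'\in[1/C_1,\infty)^2$, put
$$L:=(M_1M_2M_1'M_2')^{1/4},\qquad E:=\frac{\max(M_1,M_2,M_1',M_2')}{\min(M_1,M_2,M_1',M_2')}.$$
An \emph{$\eta$-pair} is a pair $m,m'\in\N^2$ such that all $m_i/M_i$ and $m_i'/M_i'$ lie in $[1/C_1,C_1]$ and
$$|\log F(m)-\log F(m')|\le\eta L^{-2}.$$
It is \emph{trivial} if $m'=m$, or if $\Phi=A_2$ and $m'=(m_2,m_1)$. This section and the next prove the following two bounds.

\begin{proposition}\label{P:pairs}
For $0<\eta\le1$, the number of non-trivial $\eta$-pairs is $\ll L^2(\eta^c+E^CL^{-c})$.
\end{proposition}

\begin{proposition}\label{P:wall}
If $M=M'$, the number of all $1$-pairs is $\ll L^2E^{3/10}$.
\end{proposition}

We may assume that $L$ is large and that $F(M)\asymp F(M')$. Uniformity in $M$ and $M'$ will come from a standard property of analytic families, whose proof we include.

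\begin{lemma}\label{L:analytic}
Let $\mathcal P\subset\R^k$ be compact, let $B\subset\R^n$ be a closed ball, and let $f$ be real analytic near $\mathcal P\times B$. Put $\|f_y\|:=\max_{z\in B}|f(y,z)|$. Uniformly for $y\in\mathcal P$, the $z$-derivatives of $f$ of order at most $3$ are $O(\|f_y\|)$ on $B$, and
$$\big|\{z\in B:|f(y,z)|<\varepsilon\|f_y\|\}\big|\ll\varepsilon^c.$$
\end{lemma}

\begin{proof}
Fix $(y_0,z_0)$. The ideal of germs at $y_0$ generated by all $\partial_z^jf(\cdot,z_0)$ is generated by those with $|j|\le d$, for some $d\ge1$. By Krull's intersection theorem, the germ of $f$ at $(y_0,z_0)$ lies in the ideal that they generate. Put $m(y):=\max_{|j|\le d}|\partial_z^jf(y,z_0)|$. Then near $(y_0,z_0)$, all $z$-derivatives of order at most $d+3$ are $O(m(y))$.

It follows that, on a fixed small ball $U$ about $z_0$, some directional derivative of order at most $d$ has size $\gg m(y)$. Van der Corput's sublevel estimate on lines in that direction gives $|\{z\in U:|f|<\varepsilon m(y)\}|\ll\varepsilon^{1/d}$. In particular, the supremum of $|f|$ on any fixed non-empty open subset of $U$ is $\asymp m(y)$. Cover $B$ by finitely many such balls. Since $B$ is connected, all the corresponding $m(y)$ are $\asymp\|f_y\|$. This proves the lemma for $y$ near $y_0$, and compactness finishes the proof.
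\end{proof}

We shall apply the lemma to varying balls, by counting the centre and the radius among the parameters.

\subsection{A moving frame}
Put $D:=L\diag(1/M_1,1/M_2)$ and $D':=L\diag(1/M_1',1/M_2')$. The lattice $\Lambda:=D\Z^2\oplus D'\Z^2$ has covolume $1$. Define functions of degree one by
$$G_1(x)^N:=F(M_1x_1,M_2x_2)/F(M),\qquad G_2(x)^N:=F(M_1'x_1,M_2'x_2)/F(M).$$
The polynomials $P_y(x):=P(yx_1,(1-y)x_2)/P(y,1-y)$ extend analytically to $y\in[0,1]$ and satisfy \eqref{hess}. Each $G_j^N$ is a multiple of some $P_y$ or $(P_y)^*$, by a factor $\asymp1$. Hence \emph{$G_1$ and $G_2$ vary in an analytic family with a compact parameter set}. All our estimates are uniform in this family.

Let $\gamma_j:\R\to\R^2_{>0}$ parametrize the curve $G_j=1$ by arc length for the metric $-\nabla^2\log G_j$, starting on the diagonal. Differentiating $\log G_j(\gamma_j)=0$ twice gives
$$\gamma_j''=\gamma_j+\kappa_j\gamma_j'$$
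for an analytic function $\kappa_j$. For $z=(u,v)$, evaluate $\gamma_1,\kappa_1$ at $\theta=u+v$ and $\gamma_2,\kappa_2$ at $\phi=u-v$. Set
$$X_0:=(\gamma_1,\gamma_2),\quad X_1:=(\gamma_1',\gamma_2'),\quad X_2:=(\gamma_1',-\gamma_2'),\quad X_3:=(\gamma_1,-\gamma_2).$$
This basis of $\R^4$ is a version of Wilczynski's frame for the cone $G_1(x)=G_2(x')$. With $p:=(\kappa_1+\kappa_2)/2$ and $q:=(\kappa_1-\kappa_2)/2$, we have
\begin{equation}\label{frame}
\begin{aligned}
\partial_u(X_0,X_1,X_2,X_3)&=(X_1,\ X_0+pX_1+qX_2,\ X_3+qX_1+pX_2,\ X_2),\\
\partial_v(X_0,X_1,X_2,X_3)&=(X_2,\ X_3+qX_1+pX_2,\ X_0+pX_1+qX_2,\ X_1).
\end{aligned}
\end{equation}

For $0<b\le a\le1$, define a linear map $g=g(z;a,b)$ by
$$g\Big(\sum_ic_iX_i\Big):=|\det(X_0,\dots,X_3)|^{1/4}\sqrt{ab}\,\Big(c_0,\ \frac{c_1}a,\ \frac{c_2}b,\ \frac{c_3}{ab}\Big).$$
It has determinant $\pm1$. Identify its target with $\R^2\otimes\R^2$, with ordered basis $e_0\otimes e_0$, $e_1\otimes e_0$, $e_0\otimes e_1$, $e_1\otimes e_1$. Let $Je_0=e_1$ and $Je_1=0$. For bounded $z$, \eqref{frame} gives
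\begin{equation}\label{ode}
a\,\partial_ug=\big(-J\otimes1+O(a+a^2|q|/b)\big)g,\qquad b\,\partial_vg=\big(-1\otimes J+O(a)\big)g.
\end{equation}
We call $g$ \emph{stable} on a set if $g(z')g(z)^{-1}$ is bounded for $z,z'$ in that set. By \eqref{ode}, $g(\cdot\,;a,b)$ is stable on squares of side $b$. It is also stable on any $a\times b$ rectangle on which $q\ll b/a^2$.

An $\eta$-pair with $\eta\le1$ gives a vector $\bx=(Dm,D'm')=(\rho\gamma_1(\theta),\rho'\gamma_2(\phi))$ in $\Lambda$. We call the corresponding $z$ its \emph{position}. At this point,
\begin{equation}\label{pairvec}
\bx=\bar\rho\,\big(X_0+O(\eta L^{-2})X_3\big),\qquad\bar\rho:=(\rho+\rho')/2\asymp L.
\end{equation}
All positions lie in a fixed bounded set. Let $\Omega$ be a fixed square with integer vertices that contains a neighbourhood of radius $2$ of this set.

\subsection{Moments of a height function}
For a lattice $\Gamma\subset\R^4$ of covolume $1$, let $1/\alpha_i$ be the least covolume of a subgroup of rank $i$. Then $1/\alpha_i\asymp\lambda_1\cdots\lambda_i$, where the $\lambda_i$ are the successive minima. Put
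$$\beta(\Gamma):=\max(\alpha_1,\alpha_3)^2.$$
We have $\beta\gg1$ and $\alpha_2\ll\beta$. A bounded set contains $O(\max_i\alpha_i)$ points of $\Gamma$. Moreover,
\begin{equation}\label{bivec}
\#\{w\in\textstyle\bigwedge^2\Gamma:\|w\|\ll1\}\ll\prod_{i<j}\max\big(1,(\lambda_i\lambda_j)^{-1}\big)\asymp\max(\lambda_1^{-2},\lambda_4^2)\asymp\beta,
\end{equation}
because $\lambda_1\lambda_2\lambda_3\lambda_4\asymp1$. Write $\beta(z;a,b):=\beta(g(z;a,b)\Lambda)$. The next lemma follows the method of \cite[Section 5]{EMM1}.

\begin{lemma}\label{L:moment}
Fix $\frac12<\tau<1$ and $\varepsilon>0$. For $0<b\le a\le a_0\le1$,
$$\int_\Omega\beta(z;a,b)^\tau dz\ll(a/b)^\varepsilon\Big(1+(a/a_0)^c\int_\Omega\beta(z;a_0,a_0)^\tau dz\Big).$$
In particular, the left side is $\ll(a/b)^\varepsilon(1+E^Ca^c)$.
\end{lemma}

\begin{proof}
Let $R$ be a large integer and put $k_x:=\diag(R^{-1/2},R^{1/2})e^{-xJ}$. For unit vectors $w\in\R^2$ and $w'\in\operatorname{Sym}^2\R^2$,
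\begin{equation}\label{contract}
\int_0^1\|k_xw\|^{-2\tau}dx\ll R^{\tau-1},\qquad\int_0^1\|k_xw'\|^{-\tau}dx\ll R^{\tau-1}.
\end{equation}
Indeed, these norms are $\gg R^{1/2}|f(x)|+R^{-1/2}|f'|$ and $\gg R|f(x)|+R^{-1}|f''|$, where $f$ is a polynomial of norm $\asymp1$ and degree at most $1$ or $2$ respectively. If its top coefficient is small, the integral is $O(R^{-\tau})$. Otherwise, translating and rescaling $x$ by $R$ bounds it by $R^{\tau-1}$ times $\int_\R(1+|y|)^{-2\tau}dy$ or $\sup_{d\in\R}\int_\R(1+|y^2-d|)^{-\tau}dy$. Both are finite.

Let $\mathcal A_1$ denote averaging over the maps $k_x\otimes k_y$, and $\mathcal A_2$ averaging over the maps $1\otimes k_y$, with $x,y\in[0,1]$. As representations of $\mathrm{SL}_2\times\mathrm{SL}_2$, we have $\bigwedge^3\R^4\cong\R^4$ and $\bigwedge^2\R^4\cong(\operatorname{Sym}^2\otimes1)\oplus(1\otimes\operatorname{Sym}^2)$. Put $(\tau_1,\tau_2,\tau_3):=(2\tau,\tau,2\tau)$. By \eqref{contract}, $\mathcal A_j$ multiplies the function $\|w\|^{-\tau_i}$ on $\bigwedge^i\R^4$ by at most $\delta_j$, where $\delta_1=CR^{\tau-1}$ and $\delta_2=C$. Here $C$ is independent of $R$.

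Consider a subgroup attaining $\alpha_i(\Gamma)$. Either it remains minimal under all the maps being averaged, or another primitive subgroup of rank $i$ has covolume at most $C_R$ times as large. In the second case, the covolume inequality $d(U\cap U')\,d(U+U')\le d(U)\,d(U')$ gives $\alpha_i^2\ll_R\alpha_{i-l}\alpha_{i+l}$ for some $l\ge1$, where $\alpha_0=\alpha_4=1$. So the functions $f_i:=\alpha_i^{\tau_i}$ satisfy
$$\mathcal A_jf_i\le\delta_jf_i+C_Rf_2\quad(i=1,3),\qquad\mathcal A_jf_2\le\delta_jf_2+C_R\big(1+\sqrt{f_1+f_3}\big).$$
Hence $f:=f_1+f_3+(C_R/\delta_1)f_2$ satisfies $\mathcal A_jf\le3\delta_jf+O_R(1)$. Also $f\asymp_R\beta^\tau$.

We may assume that $a_0,a,b$ are powers of $1/R$ not exceeding $R^{-3}$, since this changes $\beta$ only by a factor depending on $R$. Integrating \eqref{ode}, for $x,y\in[0,1]$,
\begin{align*}
g(z+(ax,ay);a/R,a/R)&=(1+O(R^2a))\,(k_x\otimes k_y)\,g(z;a,a),\\
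g(z+(0,by);a,b/R)&=(1+O(Ra))\,(1\otimes k_y)\,g(z;a,b).
\end{align*}
A bounded matrix of determinant $\pm1$ changes $f$ by a factor independent of $R$. Put $I(a,b):=\int_\Omega f(g(z;a,b)\Lambda)\,dz$. Cut $\Omega$ into squares of side $a$, or into segments of length $b$ in the $v$-direction, and use stability on each piece. This gives
$$I(a/R,a/R)\le CR^{\tau-1}I(a,a)+O_R(1),\qquad I(a,b/R)\le CI(a,b)+O_R(1),$$
with $C\geq 2$ independent of $R$. Choose $R$ such that $CR^{\tau-1}\le\frac12$ and $C\le R^\varepsilon$, and iterate. The last assertion is the case $a_0=1$.
\end{proof}

\section{Near coincidences of dimensions (rank 2)}

Cut the $z$-plane into \emph{cells}, which are squares of side $1/L$. We show that crowded cells contribute little, and then that few cells are occupied when $\eta$ is small.

\subsection{Rational planes}
Suppose that the graph of a linear map $S$, with $\|S\|\ll1$, contains the vector of a $1$-pair whose position has $\theta=\theta_0$. There is a small constant $r_0$, which we take to be a power of $2$, such that
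$$S\gamma_1(\theta)=e^{\psi(\theta)}\gamma_2(\phi(\theta))$$
defines analytic functions $\psi,\phi$ on $|\theta-\theta_0|\le4r_0$. They vary in an analytic family with a compact parameter set, so Lemma \ref{L:analytic} applies. Differentiating twice and comparing the coefficients of $\gamma_2$ and $\gamma_2'$ gives
\begin{equation}\label{plane}
1-\phi'^2=\psi''+\psi'^2-\kappa_1\psi',\qquad\kappa_1\phi'-\kappa_2\phi'^2=\phi''+2\psi'\phi'.
\end{equation}

\begin{lemma}\label{L:rigid}
Suppose in addition that the pair is non-trivial and that the graph of $S$ is spanned by vectors of $\Lambda$, with primitive bivector $w\in\bigwedge^2\Lambda$. Then
$$\delta:=\max_{|\theta-\theta_0|\le r_0}|\psi(\theta)|\gg E^{-C}\|w\|^{-1}.$$
\end{lemma}

\begin{proof}
Since $\|w\|\ge E^{-2}$, we may assume that $E^C\delta$ is small. The matrix $S_0:=D'^{-1}SD$ is rational. The Pl\"ucker coordinates of $w$ provide an integer $1\le k\le E^2\|w\|$ such that $kS_0$ and $k\det S_0$ are integral.

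If $F=P$, put $S_1:=S_0$. Then
\begin{equation}\label{almostaut}
P(S_1y)=P(y)(1+O(E^C\delta))
\end{equation}
on a sector of angle $\gg E^{-C}$. If $F=P^*$, the same holds with $S_1:=S_0^{\mathsf T}$. Indeed, Lemma \ref{L:analytic} gives $\psi',\psi''\ll\delta$. Differentiating $\log P^*(S_0\mu)-\log P^*(\mu)$ therefore gives
$$S_0^{\mathsf T}x_{S_0\mu}=x_\mu+O(E^C\delta|x_\mu|).$$
This proves \eqref{almostaut} at $y=x_{S_0\mu}$. These points fill a sector of angle $\gg E^{-C}$, because $\phi'^2=1+O(\delta)$ by \eqref{plane}.

It follows that the coefficients of $P\circ S_1-P$ are $O(E^C\delta)$. The form $P$ has $N\ge3$ simple zeros on the real projective line. So $S_1$ is invertible, and it maps points within $O(E^C\delta)$ of these zeros to zeros. A projective map is determined by three points. Hence $S_1$ is within $O(E^C\delta)$ of one of the finitely many real matrices $U$ with $P\circ U=P$.

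The matrix $U$ permutes the chambers. It preserves the positive quadrant, since the above sector and its image under $S_1$ lie in the quadrant at angle $\gg1/E$ from its walls. If $U$ is diagonal, it permutes the other zeros of $P$, so it is the identity. The only other possibility is therefore
$$U=\begin{pmatrix}0&\sqrt j\\1/\sqrt j&0\end{pmatrix},\qquad j=1,2,3\ \text{ for }\ A_2,B_2,G_2\text{ respectively}.$$

Suppose that $\|S_1-U\|<c/k$ with $c$ small. If $U$ is integral, then $S_1=U$ and the pair is trivial. Otherwise, write $S_1=(s_{il})$. The numbers $s_{11}$, $s_{22}$, $s_{12}-js_{21}$ and $1+\det S_1$ lie in $k^{-1}\Z$ and are smaller than $1/k$, so they vanish. This gives $js_{21}^2=1$, which is impossible for $j=2,3$. Hence $E^C\delta\gg1/k$.
\end{proof}

\subsection{Crowded cells}
Let $n(\mathcal C)$ be the number of non-trivial $1$-pairs with position in the cell $\mathcal C$.

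\begin{lemma}\label{L:crowded}
For $Y\ge1$, we have $\sum_{n(\mathcal C)>Y}n(\mathcal C)\ll L^2(Y^{-c}+E^CL^{-c})$.
\end{lemma}

\begin{proof}
There are $O(L^2)$ occupied cells, so we may take $Y$ large. In each cell with $n=n(\mathcal C)>Y$, choose a non-trivial pair, with vector $\bx$ and position $z_0$. Put $g_0:=g(z_0;1/L,1/L)$. By \eqref{pairvec} and stability, $g_0$ maps the vectors of all pairs in the cell to a bounded set. So $n\ll\max_i\alpha_i(g_0\Lambda)$.

\emph{Step 1: reduction to planes.} Let $C_2$ be a large constant. If $n\le C_2\beta^{1/2}$, then $n\ll Y^{-1/2}\beta^{3/4}$. By Lemma \ref{L:moment}, these cells make an acceptable contribution.

In every other cell, $\alpha_2\gg n$ and $\lambda_3\asymp\alpha_2/\alpha_3\gg C_2$. So $g_0\bx$ lies in the plane spanned by the first two minima. The corresponding primitive bivector of $\Lambda$ has the form
$$w=\bar\rho^{-1}\bx\wedge(c_1X_1+c_2X_2+c_3X_3).$$
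By \eqref{pairvec}, we have $\|w\|\asymp|c_1|+|c_2|+|c_3|$ and
\begin{equation}\label{nbound}
(|c_1|+|c_2|)/L+|c_3|\asymp\|g_0w\|\ll1/n.
\end{equation}
If $|c_3|>|c_1|+|c_2|$, then $\|w\|\ll1$ and $n\ll E^2$. There are $O(E^C)$ such planes. The positions of the pairs in any one plane lie on a curve of bounded length, which meets $O(L)$ cells. So these cells contribute $O(E^CL)$.

We now assume $|c_3|\le|c_1|+|c_2|$. By the symmetry between $M$ and $M'$, it suffices to treat the cells with $|c_1+c_2|\ge|c_1-c_2|$. The plane is then the graph of a bounded map $S$, and at $\theta_0$,
\begin{equation}\label{slopes}
\psi\ll L^{-2},\qquad\psi'=-\frac{(1+e^{-\psi})c_3}{c_1+c_2},\qquad e^\psi\phi'=\frac{c_1-c_2}{c_1+c_2}.
\end{equation}
Since we may reverse the orientation of $\gamma_2$, it also suffices to treat the cells with $\phi'(\theta_0)\ge0$.

Let $H$ be the power of $2$ with $H\le\|w\|<2H$. By \eqref{nbound} and \eqref{slopes}, we have $H\ll L/n\le L/Y$, so that $H\le L$, and $\psi'(\theta_0)\ll1/H$. Let $I_{\mathcal C}$ be the interval with centre $\theta_0$ and radius $L^{-2}/(L^{-1}+|\psi'(\theta_0)|)$. Then
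\begin{equation}\label{interval}
n(\mathcal C)\ll L^2|I_{\mathcal C}|/H,\qquad\psi\ll L^{-2}\ \text{ on }I_{\mathcal C}.
\end{equation}
For fixed $w$ these intervals have bounded overlap, since their radii are at most $1/L$ and $\phi'$ is bounded.

There are $O(E^C)$ planes with $H<1/r_0$. By \eqref{interval} and Lemmas \ref{L:analytic} and \ref{L:rigid}, they contribute $O(E^CL^{2-c})$. From now on $H\ge1/r_0$.

\emph{Step 2: the length of contact.} Let $\ell$ be the largest power of $2$ in $[1/H,r_0]$ such that $|\psi|\le C_3\ell/H$ on $|\theta-\theta_0|\le\ell$. If the constant $C_3$ is large, $1/H$ has this property, so $\ell$ exists. Put
$$Z:=\ell L=(\ell H)(L/H),$$
and note that both factors are at least $1$. If $\ell<r_0$, the maximum of $|\psi|$ on $|\theta-\theta_0|\le2\ell$ is $\gg\ell/H\ge ZL^{-2}$. If $\ell=r_0$, Lemma \ref{L:rigid} gives the same bound with a loss of $E^C$. In both cases, Lemma \ref{L:analytic} gives a fixed $\varkappa>0$ such that
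\begin{equation}\label{sublevel}
\big|\{\theta:|\theta-\theta_0|\le2\ell,\ \psi(\theta)\ll L^{-2}\}\big|\ll\ell Z^{-\varkappa}(1+E^C\ell).
\end{equation}

Let $\mathcal R$ be the rectangle $|u-u_0|\le\ell/4$, $|v-v_0|\le1/(4H)$. We claim that
\begin{equation}\label{claim}
g(\cdot\,;\ell,1/H)\text{ is stable on }\mathcal R,\qquad\|g(z;\ell,1/H)w\|\ll1\quad(z\in\mathcal R).
\end{equation}
We first show that $c_2\ll1/\ell$, and that $q\ll1/(\ell^2H)$ on $\mathcal R$. Both bounds are immediate if $\ell H$ is bounded, so suppose that $\ell H$ is large. On $|\theta-\theta_0|\le\ell$, Lemma \ref{L:analytic} gives $\psi^{(j)}\ll\ell^{1-j}/H$ for $j\le3$. The first equation of \eqref{plane} and its derivative then give
$$\phi'=1+O\big(1/(\ell H)\big),\qquad\phi''\ll1/(\ell^2H).$$
With \eqref{slopes}, this gives $c_2\ll1/\ell$. The second equation of \eqref{plane} gives $q\ll1/(\ell^2H)$ on the curve $(\theta,\phi(\theta))$. Every point of $\mathcal R$ is within $O(1/H)$ of this curve, so the same bound holds on $\mathcal R$. Stability follows. Finally, \eqref{pairvec} gives
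$$\|g(z_0;\ell,1/H)w\|\ll|c_1|/H+\ell|c_2|+|c_3|\ll1,$$
which proves \eqref{claim}.

\emph{Step 3: summation.} Fix $H$ and $\ell$, and write $\beta(z):=\beta(z;\ell,1/H)$. Choose $\frac23<\tau<1$ with $3(1-\tau)\le\varkappa/2$. By Lemma \ref{L:moment},
$$\mathcal I:=\int_\Omega\beta(z)^\tau dz\ll Z^\varepsilon(1+E^C\ell^c).$$
If $\beta(z_0)>Z^3$, then $\beta\gg Z^3$ on the whole cell. There are $\ll L^2Z^{-2}\mathcal I$ such cells, and each has $n\ll L/H\le Z$. They contribute $\ll L^2Z^{-1}\mathcal I$.

Among the other cells with a given $w$, choose a maximal family whose values $\theta_0$ differ pairwise by more than $\ell$. The rectangles of the chosen cells are disjoint. By \eqref{interval} and \eqref{sublevel}, the cells with this $w$ contribute
$$\ll L^2Z^{-\varkappa}(1+E^C\ell)\sum_{\text{chosen}}|\mathcal R|.$$
Now let $w$ vary. By \eqref{claim} and \eqref{bivec}, a point $z$ lies in $O(\beta(z))$ chosen rectangles, and $\beta\ll Z^3$ on each of them. So their total area is $\ll Z^{3(1-\tau)}\mathcal I$.

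Taking $\varepsilon$ small, the cells with given $H$ and $\ell$ therefore contribute
$$\ll L^2Z^{-c}(1+E^C\ell^c)=L^2(Z^{-c}+E^CL^{-c}).$$
There are $O(\log^2L)$ pairs $(H,\ell)$. Since $\ell H\ge1$ and $L/H\gg Y$, the sum of $Z^{-c}$ over them is $O(Y^{-c})$.
\end{proof}

\subsection{Occupied cells}
Here we use the fact that the cone is not a quadric.

\begin{lemma}\label{L:quadric}
For every quadratic form $Q$ on $\R^4$, the maximum of $|Q(X_0(z))|$ on a unit disc with centre in $\Omega$ is $\gg\|Q\|$.
\end{lemma}

\begin{proof}
By compactness and analyticity, it suffices to show that $Q(X_0)\equiv0$ implies $Q=0$. By \eqref{hess}, the curve $\gamma_1$ is asymptotic to both axes. If it lay on a conic, that conic would be $x_1x_2=\text{const}$. Some $P_y$ would then be proportional to $(x_1x_2)^{N/2}$, which is impossible because $P_y$ has a simple linear factor and $N\ge3$. So for each $\phi$, the polynomial $x\mapsto Q(x,\gamma_2(\phi))$ vanishes identically. By homogeneity, $Q=0$.
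\end{proof}

\begin{lemma}\label{L:occupied}
For $0<\eta\le1$, the number of cells containing the position of an $\eta$-pair is $\ll L^2(\eta^c+E^CL^{-c})$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small, that $\eta\ge L^{-1/2}$, and that $E$ is at most a small power of $L$. Let $R=\lfloor\eta^{-c_0}\rfloor$ with $c_0>0$ sufficiently small, and put $a:=R/L$. Group the cells into square \emph{blocks} of side $a$. Call $z$ \emph{good} if $\beta(z;a,a)\le R$. By Lemma \ref{L:moment}, the other points of $\Omega$ have measure $O(R^{-c})$. At a good point, $g(z;a,a)\Lambda$ has a basis matrix which, together with its inverse, is $O(R)$.

For a quadratic form $Q$, write $Q_z:=Q\circ g(z;a,a)^{-1}$. Call $Q$ \emph{primitive} if it has coprime integer coefficients in a basis of $\Lambda$. Let $Q^\circ(y):=y_0y_3-y_1y_2$.

Consider an $\eta$-pair with position $z+(ax,ay)$, where $|x|,|y|\le1$. By \eqref{pairvec}, \eqref{frame} and Taylor's formula,
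\begin{equation}\label{taylor}
g(z;a,a)\bx=\lambda\big((1,x,y,xy)+O(a+\eta R^{-2})\big),\qquad\lambda\asymp R.
\end{equation}
The value of $Q^\circ$ at this vector is $O(R^3/L+\eta)=O(\eta)$.

Let $z$ be a good point of a block. Let $\mathcal V$ be the space of quadratic forms that vanish at the vectors of all $\eta$-pairs in the block. In the basis above, $\mathcal V$ is defined by linear equations with integer coefficients of size $R^{O(1)}$, and $Q^\circ$ satisfies them up to $O(\eta)$. Apply Cramer's rule to a maximal independent set of these equations. It shows that some $Q\in\mathcal V$ has $Q_z=Q^\circ+O(\eta R^{O(1)})$, so $\mathcal V\ne0$. It also shows that if $\dim\mathcal V=1$, then $\mathcal V$ contains a primitive $Q$ with
\begin{equation}\label{special}
\|Q_z\|\le R^B,\qquad\dist(Q_z,\R Q^\circ)\le\eta R^B,
\end{equation}
where $B$ is an absolute constant.

If $\dim\mathcal V\ge2$, choose $Q\in\mathcal V$ such that $Q_z$ has norm $1$ and is orthogonal to $Q^\circ$. The polynomial $Q_z(1,x,y,xy)$ then has norm $\asymp1$. By \eqref{taylor}, it is $O(1/R)$ throughout every occupied cell of the block. By Lemma \ref{L:analytic}, these cells make up a proportion $O(R^{-c})$ of the block.

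It remains to show that the set $\mathcal E$ of good $z\in\Omega$ at which some primitive $Q$ satisfies \eqref{special} has measure $O(R^{-c})$. For primitive $Q$, put
$$f_Q(z):=R^{-2B-2}\big(\|Q_z\|^2+\eta^{-2}\dist(Q_z,\R Q^\circ)^2\big).$$
At a good point, at most one $\pm Q$ has $f_Q\le1$. Indeed, two such forms would satisfy
$$R^{-O(1)}\ll\|Q_z\wedge Q'_z\|\ll\eta R^{2B+2},$$
which is false when $c_0$ is small. Also, $f_Q\le1$ cannot hold throughout a unit disc. Otherwise $Q(X_0)\ll a^2R^{B+1}$ there, and Lemma \ref{L:quadric} gives $\|Q\|\ll R^{B+3}L^{-2}$, whereas $\|Q\|\gg E^{-2}$.

For $z\in\mathcal E$, with its form $Q$, let $U_z$ be the largest disc about $z$ on which $f_Q\le1$. Its radius lies in $(0,1)$, and the maximum of $f_Q$ on it is $1$. By uniqueness, $f_Q\le2R^{-2}$ on $\mathcal E\cap U_z$. All the $f_Q$ are linear combinations of a fixed finite set of analytic functions of $z$ and the parameters of our family. Lemma \ref{L:analytic} therefore gives $|\mathcal E\cap U_z|\ll R^{-c}|U_z|$. The Besicovitch covering theorem now gives $|\mathcal E|\ll R^{-c}$.
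\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pairs}]
Take $Y=\min(1/\eta,L)^{c/2}$, with $c$ as in Lemma \ref{L:occupied}. That lemma bounds the contribution of the cells with $n(\mathcal C)\le Y$, and Lemma \ref{L:crowded} bounds the rest.
\end{proof}

\subsection{Near the walls}
\begin{proof}[Proof of Proposition \ref{P:wall}]
There are $O(L^2)$ trivial pairs. By Proposition \ref{P:pairs}, we may therefore assume $E\ge L^c$. Say $M_2=EM_1$; the other case is the same. Write $G=G_1=G_2$ and $\gamma=\gamma_1=\gamma_2$. The vectors of $\Lambda$ are
$$\bx=(E^{1/2}m,\ E^{-1/2}n,\ E^{1/2}m',\ E^{-1/2}n'),\qquad m,n,m',n'\in\Z.$$
Put $a_0:=\max(1/E,1/L)$. We claim that for $B\ge1$,
\begin{equation}\label{start}
\big|\{z\in\Omega:\beta(z;a_0,a_0)>B^2\}\big|\ll Ea_0B^{-2}.
\end{equation}

Let $\gamma^*:=\nabla G(\gamma)$. Both $\gamma$ and $\gamma^*$ have positive coordinates and non-zero derivative, and $\gamma'\cdot\gamma^*=\gamma\cdot(\gamma^*)'=0$. So each coordinate $f$ of either curve has non-zero derivative. Consequently the direction of $(f(\theta),f(\phi))$ has bounded density as $z$ ranges over $\Omega$.

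If $\alpha_1>B$, then some non-zero $\bx=\sum c_iX_i$ in $\Lambda$ satisfies
$$\bx=c_0(\gamma(\theta),\gamma(\phi))+O(1/B),\qquad c_0\ll1/(a_0B),\qquad\bx\cdot(\gamma^*(\theta),-\gamma^*(\phi))=2c_3\ll a_0/B.$$
Suppose that $k:=|(m,m')|\ne0$. Then $k\ll E^{-1/2}/(a_0B)$, and the first relation confines $z$ to a set of measure $\ll E^{-1/2}/(Bk)$. The sum over $(m,m')$ is $\ll1/(Ea_0B^2)\le Ea_0B^{-2}$. If $m=m'=0$, then $c_0\ll1/B$, so $k:=|(n,n')|\ll E^{1/2}/B$. The last relation confines $z$ to a set of measure $\ll a_0E^{1/2}/(Bk)$. The sum over $(n,n')$ is $\ll Ea_0B^{-2}$.

The quantity $\alpha_3$ is $\alpha_1$ of the dual lattice. It is treated in the same way, with the two coordinates exchanged and with $(\gamma(\theta),\gamma(\phi))$ and $(\gamma^*(\theta),-\gamma^*(\phi))$ exchanged. This proves \eqref{start}.

By \eqref{start}, $\int_\Omega\beta(z;a_0,a_0)^\tau dz\ll Ea_0\le1+E/L$ for $\tau<1$. Each cell contains $O(\beta(z;1/L,1/L))$ pairs, and this $\beta$ is $O(L^2E^2)$. Lemma \ref{L:moment}, with $\tau$ close to $1$, shows that the number of $1$-pairs is
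$$\ll_\varepsilon L^2(LE)^\varepsilon(1+E/L).$$
On the other hand, by \eqref{hess}, the first three coordinates of a pair leave $O(1+M_2/L^2)=O(1)$ choices for the fourth. So the number is also $\ll L^2M_1=L^3E^{-1/2}$. Since $\min(1+E/L,\,LE^{-1/2})\ll E^{1/4}$ and $L\le E^{1/c}$, the proposition follows.
\end{proof}

\section{Mean square of $\xi_\Phi(s)$}

Let $T$ be large and $s=1/h+it$, so that $|\mathcal X(s)|=1$. Call $M\in\mathcal M$ \emph{direct} if $M_1M_2\le T$, and \emph{dual} otherwise. Let $D_M(t)$ be $S_M(s)$ if $M$ is direct, and the main term of \eqref{poisson} if $M$ is dual. For $t\asymp T$, it is a sum over lattice points in a box with sides of size $(M_1,M_2)$ or $(T/M_1,T/M_2)$ respectively. Let $L_M\le\sqrt T$ be the geometric mean of these sides and $E_M\ge1$ their ratio. We have
\begin{equation}\label{size}
P(M)^{1/h}\asymp(M_1M_2)^{1/2}E_M^{1/2-1/h},\qquad\tfrac12-\tfrac1h\ge\tfrac16.
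\end{equation}
So Lemma \ref{L:dual} gives
\begin{equation}\label{afe}
\xi(1/h+it)=\sum_{M\in\mathcal M}D_M(t)+O(T^{-1/2}),\qquad T\le t\le2T.
\end{equation}
Each $D_M$ has $O(L_M^2)$ terms. By \eqref{size}, the $j$-th derivative in $t$ of each amplitude is $\ll T^{-j}L_M^{-1}E_M^{-1/6}$. The phase has derivative $-\log P(m)$ in the direct case and $-\log P(tx_\mu/2\pi)$ in the dual case. In both cases this is $-\log P(M)+O(1)$.

\begin{lemma}\label{L:local}
For an interval $I\subset[T,2T]$ of length at least $L_M^2$, we have $\int_I|D_M(t)|^2dt\ll|I|\,E_M^{-1/30}$.
\end{lemma}

\begin{proof}
Let $F=P$ if $M$ is direct and $F=P^*$ if $M$ is dual. Insert a smooth majorant of $I$, expand the square, and integrate by parts twice. The integral is
$$\ll|I|\,L_M^{-2}E_M^{-1/3}\sum_{m,m'}\big(1+L_M^2|\log F(m)-\log F(m')|\big)^{-2}.$$
Cut $\R$ into intervals of length $L_M^{-2}$, and let $n_j$ count the $m$ with $\log F(m)$ in the $j$-th interval. By the Cauchy--Schwarz inequality, the double sum is $\ll\sum_jn_j^2$. This is $\ll L_M^2E_M^{3/10}$ by Proposition \ref{P:wall}.
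\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mean}]
We evaluate the sum over $M,M'$ of $\int_T^{2T}D_M\overline{D_{M'}}\,dt$. Call $M$ and $M'$ \emph{close} if $|\log P(M)-\log P(M')|\le C_4$, where $C_4$ is a large constant.

\emph{Step 1: boxes that are not close.} The phase of each term of $D_M\overline{D_{M'}}$ has a monotonic derivative of modulus at least $1$. By the first derivative test, the total contribution is
$$\ll\Big(\sum_ML_ME_M^{-1/6}\Big)^2\ll T.$$

\emph{Step 2: close boxes of different kinds.} Let $M$ be direct and $M'$ dual. By \eqref{size}, $T/E_M\ll M_1M_2\le T$. So there are $O(\log2E_M)$ such pairs for given $E_M$ and $E_{M'}$. Each contributes $\ll T(E_ME_{M'})^{-1/60}$, by Lemma \ref{L:local}. The total is $O(T)$.

\emph{Step 3: non-trivial terms from close boxes of the same kind.} Put $L^2:=L_ML_{M'}$ and $E:=E_ME_{M'}$. By \eqref{size}, the four sides of the two boxes have ratios $O(E)$. Let $U(t)$ be the part of $D_M\overline{D_{M'}}$ that comes from non-trivial pairs. The trivial part is $O(E^{-1/6})$ pointwise. So Lemma \ref{L:local} gives
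\begin{equation}\label{first}
\int_I|U(t)|\,dt\ll|I|\,E^{-1/60}\qquad\text{when }|I|\ge\max(L_M,L_{M'})^2.
\end{equation}
For every $\eta>0$, the number of non-trivial $\eta$-pairs is
\begin{equation}\label{alleta}
\ll E^CL^2(\eta^c+\eta+L^{-c}).
\end{equation}
For $\eta\le1$ this is Proposition \ref{P:pairs}. For $\eta>1$ it follows from Proposition \ref{P:wall} and the Cauchy--Schwarz inequality, as in the proof of Lemma \ref{L:local}.

Let $\Delta:=\sqrt T\max(L_M,L_{M'})$. By \eqref{first}, smoothing the ends of $[T,2T]$ at scale $\Delta$ changes $\int U$ by $O(\Delta)$. Integrating by parts twice and using \eqref{alleta} with $\eta=2^jL^2/\Delta$, $j\geq 0$, we get
$$\int_T^{2T}U\,dt\ll\Delta+\frac T{L^2}\sum_{\text{non-trivial}}\big(1+\Delta|\log F(m)-\log F(m')|\big)^{-2}\ll TE^C\big((L^2/T)^c+L^{-c}\big).$$
A weighted geometric mean of this bound and \eqref{first} gives, with a smaller $c$,
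$$\int_T^{2T}U\,dt\ll TE^{-c}\big((L^2/T)^c+L^{-c}\big).$$
For given $E_M$, $E_{M'}$ and a given dyadic range of $L$, there are $O(1)$ close pairs. Since $1\ll L\le\sqrt T$, the total is $O(T)$.

\emph{Step 4: trivial terms.} These occur only for close boxes. Let $W^{(1)}$ and $W^{(2)}$ be the sums of $W_M$ over the direct and the dual $M$. For $A_2$, all our data are invariant under exchanging the coordinates. So in every case the trivial terms add up to $\epsilon_\Phi\Sigma(t)$, where
$$\Sigma(t):=\sum_mW^{(1)}(m)^2P(m)^{-2/h}+\sum_\mu W^{(2)}\Big(\frac{tx_\mu}{2\pi}\Big)^2A(\mu)^2P(x_\mu)^{-2/h}.$$
Replace the sums by integrals. On each box, the error is $O(E_M^{-1/3})$ divided by the shorter side, so the total error is $O(1)$. We have $A(\mu)^2d\mu=dx_\mu$, and the measure $P(x)^{-2/h}dx$ is invariant under dilations. Writing $x=(x_1,x_1y)$, we obtain
$$\Sigma(t)=\int_0^\infty P(1,y)^{-2/h}\int_0^\infty\big(W^{(1)}(x)^2+W^{(2)}(x)^2\big)\frac{dx_1}{x_1}\,dy+O(1).$$
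The bracket is bounded. It agrees with the indicator function of $1\le x_1\le T$ outside a set of logarithmic measure $O(1+|\log y|)$. Since $h\ge3$, the function $P(1,y)^{-2/h}(1+|\log y|)$ is integrable. Hence $\epsilon_\Phi\Sigma(t)=C_\Phi\log T+O(1)$.

The four steps and \eqref{afe} give
$$\int_T^{2T}|\xi(1/h+it)|^2dt=C_\Phi T\log T+O(T).$$
The point $1/h$ is not a pole \cite[Section 5]{Au1}. Summing over dyadic intervals proves the theorem.
\end{proof}

\section{Zeros near the critical line}

\begin{proof}[Proof of Theorem \ref{T:cluster}]
By Theorem \ref{T:mean} and the concavity of the logarithm,
$$\int_1^T\log|\xi(1/h+it)|\,dt\le\frac T2\log\log T+O(T).$$
Insert this in \eqref{little} with $\sigma=1/h$. The identity $|y|=2\max(y,0)-y$ and the second formula of Theorem \ref{T:count} then give the first assertion.

Now fix $\sigma\ge0$ with $\sigma\ne1/h$, and define $D_M$ in the same way on this line. The bounds for its amplitudes are multiplied by $P(M)^{1/h-\sigma}$. Lemma \ref{L:dual}, the proof of Lemma \ref{L:local} and Minkowski's inequality give
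$$\Big(\frac1T\int_T^{2T}|\xi(\sigma+it)|^2dt\Big)^{1/2}\ll\sum_{M\in\mathcal M}P(M)^{1/h-\sigma}\ll\max(1,T^{1-h\sigma}).$$
By \eqref{little},
$$2\pi\sum_{\varrho\in\mathcal Z(T)}\max(\Re\varrho-\sigma,0)\le\max(1-h\sigma,0)\,T\log T+O(T).$$
For $\sigma=1/h+\delta/2$, this shows that $O(T)$ zeros have $\Re\varrho>1/h+\delta$. For $\sigma=1/h-\delta/2$, subtract
$$2\pi\sum_{\varrho\in\mathcal Z(T)}(\Re\varrho-\sigma)=(1-h\sigma)T\log T+O(T),$$
which follows from Theorem \ref{T:count}. We get $\sum\max(\sigma-\Re\varrho,0)\ll T$, so $O(T)$ zeros have $\Re\varrho<1/h-\delta$. The matching lower bound is Theorem \ref{T:DH}.
\end{proof}

\end{document}
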